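\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\noindent {\it Proof.~~}\ }{\ \rule{1mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of Hamidoune's extension\\ of the Scherk--Kemperman Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a finite set of vertices in a reflexive vertex-transitive directed
graph $\Gamma$ of finite outdegree, and let $v\in F$. Hamidoune showed that
$$|\Gamma(F)|\ge |F|+|\Gamma(v)|-|\Gamma^-(v)\cap F|.$$
We derive this inequality from one consequence of submodularity and the
pigeonhole principle. The proof is self-contained and makes no distinction
between finite and infinite graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a group. For finite sets $A,B\subseteq G$, write $AB$ for the set
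of products $ab$ with $a\in A$ and $b\in B$. The Scherk--Kemperman Theorem
asserts that $|AB|\ge |A|+|B|-1$ whenever $A\cap B^{-1}=\{1\}$. Its abelian
case, asked for by Moser, is due to Scherk \cite{sch}, and its general case to
Kemperman and Wehn \cite{kem}. More generally, Kemperman \cite{kem} showed that
$|AB|\ge |A|+|B|-|A\cap cB^{-1}|$ for each $c\in AB$.

A counterpart for directed graphs was found by Mader \cite{mader}: in a finite
loopless vertex-transitive graph of outdegree $r$, each vertex lies on $r$
directed cycles that are otherwise disjoint. For recent work on related
questions in finite graphs without symmetry, see Steiner \cite{steiner} and
Chang, Feng and Zhao \cite{cfz}.

Hamidoune \cite{H} obtained a common extension of the theorems of Kemperman
and Mader. If $\Gamma$ is a reflexive vertex-transitive graph of finite
outdegree, and $F$ is a finite set containing a vertex $v$, then
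\begin{equation}\label{eq:main}
|\Gamma(F)|\ge |F|+|\Gamma(v)|-|\Gamma^-(v)\cap F|.
\end{equation}

For a finite graph, (\ref{eq:main}) can be reduced to Kemperman's Theorem by
passing to the automorphism group, in the manner of Nathanson \cite{nat}. That
reduction divides by the order of a vertex stabilizer, which need not be
finite in general. The only proofs we know that cover infinite graphs are
those of \cite{H} and of its precursor \cite{H0}. Both have two stages. The
first attaches a canonical extremal set, the kernel, to each vertex, and
settles the finite case by means of an auxiliary kernel-graph. The second
partitions an infinite graph into weak atoms, shows that these induce finite
vertex-transitive graphs, applies the first stage inside one of them, and
estimates the part of the boundary lying outside it.

We give a proof with a single stage. It rests on the observation that a
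nonempty finite set with smallest boundary contains the kernels of all its
vertices. We can therefore count incidences between vertices and kernels
inside such a set, without changing the graph. Neither the kernel-graph nor
the structure of weak atoms is needed, and we do not have to show that kernels
are unique, or distinct for distinct vertices.

The objects used are not new. Moser sets, kernels and finite sets with
smallest boundary (weak fragments) are taken from \cite{H0,H}, as is the idea
of comparing the boundary of a weak fragment with that of its union with a
Moser set. Step~2 below is essentially Lemma~3 of \cite{H}. In the finite
case, Hamidoune attributes this lemma and the notion of a kernel to Mader
\cite{mader}. Our contribution is the observation above, the fact that it and
Mader's lemma follow from the same short statement (Lemma~\ref{absorb}), and
the direct count with whole kernels.

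\section{Some notation}

A {\em graph} is a pair $\Gamma=(V,E)$ with $V\neq\emptyset$ and
$E\subseteq V\times V$. For $x\in V$ and $X\subseteq V$, put
$$\Gamma(x)=\{y:(x,y)\in E\},\qquad \Gamma^-(x)=\{y:(y,x)\in E\},\qquad
\Gamma(X)=\bigcup_{x\in X}\Gamma(x).$$
The set $\partial(X)=\Gamma(X)\setminus X$ is the {\em boundary} of $X$.

We call $\Gamma$ {\em reflexive} if $x\in\Gamma(x)$ for all $x$, and
{\em locally finite} if every $\Gamma(x)$ is finite. The sets $\Gamma^-(x)$
are allowed to be infinite. An {\em automorphism} is a permutation of $V$
mapping $E$ onto $E$, and $\Gamma$ is {\em vertex-transitive} if its
automorphisms act transitively on $V$.

For finite sets $X,Y$ in a reflexive locally finite graph, we have the
standard submodular inequality (see \cite{Hast})
\begin{equation}\label{eq:sub}
|\partial(X\cup Y)|+|\partial(X\cap Y)|\le |\partial(X)|+|\partial(Y)|.
\end{equation}
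Indeed, $\Gamma(X\cup Y)=\Gamma(X)\cup\Gamma(Y)$ and
$\Gamma(X\cap Y)\subseteq\Gamma(X)\cap\Gamma(Y)$, while
$|\partial(Z)|=|\Gamma(Z)|-|Z|$ for every finite $Z$.

\section{Moser sets and kernels}

In this section $\Gamma$ is reflexive and locally finite. An
{\em $x$--Moser set} is a finite set $X$ with $X\cap\Gamma^-(x)=\{x\}$; for
example, $\{x\}$ is one. Among the $x$--Moser sets $X$ with $|\partial(X)|$
minimum, any one with $|X|$ minimum is called an {\em $x$--kernel}.

\begin{lemma}\label{absorb}
Let $K$ be an $x$--kernel and let $X$ be a finite set containing $x$. If
$|\partial(X\cup K)|\ge|\partial(X)|$, then $K\subseteq X$.
\end{lemma}

\begin{proof}
The set $X\cap K$ is an $x$--Moser set, and (\ref{eq:sub}) gives
$|\partial(X\cap K)|\le|\partial(K)|$. By the choice of $K$, this forces
$X\cap K=K$.
\end{proof}

\section{The counting argument}

We first bound the boundary of a Moser set.

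\begin{theorem}\label{moser}
Let $\Gamma=(V,E)$ be a reflexive locally finite vertex-transitive graph, and
let $v\in V$. Every $v$--Moser set $M$ satisfies
$|\partial(M)|\ge|\Gamma(v)|-1$.
\end{theorem}

\begin{proof}
Choose an $x$--kernel $K_x$ for each $x\in V$. By transitivity, the numbers
$$d=|\Gamma(x)|,\qquad \mu=|\partial(K_x)|,\qquad k=|K_x|$$
do not depend on $x$. We have to show that $\mu\ge d-1$.

\medskip
{\em Step 1: some vertex $u$ belongs to $K_x$ for at least $k$ vertices $x$.}

Take a nonempty finite set $A$ with $|\partial(A)|$ minimum. For $x\in A$ we
have $|\partial(A\cup K_x)|\ge|\partial(A)|$, so $K_x\subseteq A$ by
Lemma~\ref{absorb}. Thus $(K_x)_{x\in A}$ is a family of $|A|$ subsets of $A$,
each of size $k$, and the pigeonhole principle gives $u$.

\medskip
{\em Step 2: if $u\in K_x$ and $x\neq u$, then
$x\in\Gamma(K_u)\setminus\Gamma(u)$.}

As $K_x$ is an $x$--Moser set, $u\notin\Gamma^-(x)$, that is,
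$x\notin\Gamma(u)$. Suppose that $x\notin\Gamma(K_u)$. Then $K_u$ misses
$\Gamma^-(x)$, so $x\notin K_u$ and $K_x\cup K_u$ is an $x$--Moser set. Hence
$|\partial(K_x\cup K_u)|\ge|\partial(K_x)|$. Lemma~\ref{absorb}, applied to
the $u$--kernel $K_u$ and the set $K_x$, gives $K_u\subseteq K_x$. This is
impossible, since both sets have size $k$ and $x\in K_x\setminus K_u$.

\medskip
By the two steps, $\Gamma(K_u)$ contains at least $k-1$ vertices besides the
$d$ vertices of $\Gamma(u)$. Therefore $k+\mu=|\Gamma(K_u)|\ge k-1+d$.
\end{proof}

Transitivity served only to make $d$, $\mu$ and $k$ constant. In an infinite
graph it would not, by itself, justify the count in Step~1. For instance,
orient the cubic tree so that each vertex has two successors and one
predecessor, and add all loops. This graph is vertex-transitive and the sets
$\Gamma(x)$ have three elements, yet each vertex lies in only two of them. For
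kernels, the finite set $A$ rules out such an imbalance.

\section{The main result}

It remains to discard the other predecessors of $v$.

\begin{theorem}[Hamidoune \cite{H}]\label{main}
Let $\Gamma=(V,E)$ be a reflexive locally finite vertex-transitive graph. For
every finite $F\subseteq V$ and every $v\in F$,
$$|\Gamma(F)|\ge |F|+|\Gamma(v)|-|\Gamma^-(v)\cap F|.$$
\end{theorem}

\begin{proof}
The set $M=(F\setminus\Gamma^-(v))\cup\{v\}$ is a $v$--Moser set contained in
$F$, and $|M|=|F|-|\Gamma^-(v)\cap F|+1$. By Theorem~\ref{moser},
$|\Gamma(F)|\ge|\Gamma(M)|\ge|M|+|\Gamma(v)|-1$.
\end{proof}

Neither Kemperman's Theorem nor Mader's was used above. As in \cite{H}, both
are consequences.

\begin{corollary}[Kemperman \cite{kem}]
If $A,B$ are finite subsets of a group $G$ and $c\in AB$, then
$|AB|\ge|A|+|B|-|A\cap cB^{-1}|$.
\end{corollary}

\begin{proof}
Write $c=ab$ with $a\in A$ and $b\in B$, and define a reflexive graph on $G$
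by $\Gamma(x)=xBb^{-1}$. It is invariant under left multiplication. We have
$|\Gamma(A)|=|AB|$, $|\Gamma(a)|=|B|$ and $\Gamma^-(a)=cB^{-1}$. Apply
Theorem~\ref{main} with $F=A$ and $v=a$.
\end{proof}

Taking $c=1$ yields the Scherk--Kemperman Theorem.

The last corollary uses Menger's Theorem: for sets $P,Q$ of vertices in a
finite graph, the maximum number of disjoint directed paths from $P$ to $Q$
(one-vertex paths included) equals the minimum size of a set of vertices
meeting all such paths.

\begin{corollary}[Mader \cite{mader}]
Let $v$ be a vertex of a finite loopless vertex-transitive graph
$\Gamma=(V,E)$. There are $|\Gamma(v)|$ directed cycles through $v$, no two of
which share another vertex.
\end{corollary}

\begin{proof}
Let $S\subseteq V\setminus\{v\}$ meet every directed path from $\Gamma(v)$ to
$\Gamma^-(v)$ in $\Gamma-v$. Let $M$ be the set of vertices reachable from $v$
in $\Gamma-S$, including $v$. Then $M\cap\Gamma^-(v)=\emptyset$ and
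$\partial(M)\subseteq S$. After all loops are added, $M$ is a $v$--Moser set
with the same boundary, and the outdegree is $|\Gamma(v)|+1$. So
Theorem~\ref{moser} gives $|S|\ge|\Gamma(v)|$. Menger's Theorem now provides
$|\Gamma(v)|$ disjoint paths from $\Gamma(v)$ to $\Gamma^-(v)$ in $\Gamma-v$,
and each of them closes to a cycle through $v$.
\end{proof}

\end{document}
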